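\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\pro}[2]{\langle #1, #2 \rangle}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremAs}{Theorem A'}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the volume bound for reflexive simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nill determined in every dimension the maximal volume of a reflexive simplex and the simplices attaining it.
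We give a short, self-contained proof of this theorem. It rests on one observation: the product-sum inequalities,
which hold for unit fractions with sum one, survive when the two smallest of at least four terms are replaced by their sum.
An induction then produces the recursion of the Sylvester sequence directly, and no optimization problem has to be solved.
Nill's bounds on the lattice points of an edge and on the product of the volumes of dual simplices follow as well,
with all cases of equality.
\end{abstract}

\section*{Introduction}

The theorem reproved here belongs to convex geometry, has an application in algebraic geometry, and owes its difficulty to number theory.
We take these three aspects in turn.

\smallskip

\textbf{Convex and discrete geometry:}
In a fixed dimension $d$, lattice polytopes with exactly one interior lattice point have bounded volume \cite{Hen83}.
Very large examples were built from the Sylvester sequence $2,3,7,43,\ldots$ by Zaks, Perles and Wills \cite{ZPW82}.
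The main theorem of \cite{Nil07} (Thm.~A below) says that for $d \geq 4$ their simplex is the unique reflexive simplex of maximal volume,
and it settles $d=2,3$ too. It comes with sharp bounds for edges (Thm.~B) and for the volume product (Thm.~C).
The volume bound has since been extended to all lattice simplices with one interior lattice point \cite{AKN15}
and to all reflexive polytopes \cite{BKN22}. This note gives a new proof of Theorem~A, and obtains Theorems~B and~C with little extra work.

\smallskip

\textbf{Algebraic and toric geometry:}
Theorem~A gives the maximal anticanonical degree of a $\Q$-factorial Gorenstein toric Fano variety of Picard number one (Thm.~A').
B\"auerle \cite{Bae22} generalized this to arbitrary Gorenstein index; see also \cite{Bae23}.

\smallskip

\textbf{Elementary number theory:}
The barycentric coordinates $x_0 \geq \cdots \geq x_d$ of the origin in a reflexive simplex are unit fractions.
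They therefore satisfy the \emph{product-sum inequalities} $x_0 \cdots x_j \leq x_{j+1} + \cdots + x_d$ for $j<d$, and the hard part of Theorem~A
is to bound $x_0 \cdots x_{d-1}$ from below. The proofs in \cite{Nil07,AKN15,Bae22} follow the method of
Izhboldin and Kurliandchik \cite{IK95}. One picks a minimizer by compactness, restricts its shape by perturbations,
and compares the remaining candidates, whose number grows with $d$. The most economical version we know, \cite[Sect.~4]{Bae22},
needs three perturbation arguments, a case analysis involving one-variable minimizations, and a two-parameter inequality
for Sylvester numbers with its own induction.

All of this can be replaced by Lemma~\ref{merge}: for $d \geq 3$ the tuple $(x_0, \ldots, x_{d-2}, x_{d-1}+x_d)$,
once it is sorted, satisfies the product-sum inequalities again. This reduces the bound on $x_0 \cdots x_{d-1}$ in one line
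to the Izhboldin--Kurliandchik bound on the product of \emph{all} entries, and it also proves that bound by induction.

The closest earlier step is in Parts~II and~III of the proof of \cite[Lemma~5.6]{Nil07}. There the last two entries of a minimizer,
already known to be equal, are added. Their sum is kept in the last position, which leads to a second optimization problem.
The observation that it may be sorted in among the other entries, and the resulting induction, appear to be new.
Induction by merging the two smallest weights is of course familiar from Huffman coding \cite{Huf52}.
We do not use the theorem of Curtiss \cite{Cur22} on approximating $1$ by unit fractions, of which Soundararajan \cite{Sou05} gave a
short proof by a different induction, based on Muirhead's inequality.

\smallskip

\textbf{Organization of the paper:}
Sections~1 and~2 state the theorems for simplices and for varieties. Section~3 attaches a unit partition to a reflexive simplex.
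Section~4 contains the new argument. Section~5 deduces Theorems~A,B,C.

\smallskip

\textbf{Remark:}
The proofs of Theorems~A,B,C rely on none of the papers above. Besides linear algebra, Theorem~A needs only the
formulas of Pick and Euler, and these only for counting lattice points in dimensions two and three.

\section{The theorems, convex-geometric}

We always assume $d \geq 2$. Let $M$ be a lattice of rank $d$ and $N$ its dual, with real spans $M_\R$ and $N_\R$.
The volume $\vol$ is normalized so that the convex hull of the origin and a lattice basis has volume $1$.
We write $P_1 \cong P_2$ if an isomorphism of the underlying lattices carries $P_1$ onto $P_2$.

\begin{definition}[\cite{Bat94}]
A polytope $P \subseteq M_\R$ with vertices in $M$ and the origin in its interior is \emph{reflexive} if all vertices of
\[P^* := \{\eta \in N_\R : \pro{z}{\eta} \geq -1 \text{ for all } z \in P\}\]
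lie in $N$.
\end{definition}

\begin{definition}
Put $t_0 := 1$, $t_{n+1} := t_n^2 + t_n$, and $y_n := t_n + 1$. The numbers $y_0, y_1, y_2, \ldots = 2,3,7,\ldots$ form the \emph{Sylvester sequence}.
\end{definition}

We have $t_n = y_0 \cdots y_{n-1}$, so the $y_n$ are pairwise coprime. From $1/y_n = 1/t_n - 1/t_{n+1}$ we get
$1/y_0 + \cdots + 1/y_{n-1} + 1/t_n = 1$.

\begin{definition}
A \emph{unit partition} is a tuple $k = (k_0, \ldots, k_d)$ of positive integers with $\sum_i 1/k_i = 1$.
We always order it so that $k_0 \leq \cdots \leq k_d$. The unit partitions
\[(y_0, \ldots, y_{d-1}, t_d) \quad\text{and}\quad (y_0, \ldots, y_{d-2}, 2t_{d-1}, 2t_{d-1})\]
are the \emph{Sylvester partition} and the \emph{enlarged Sylvester partition}.
With $e_0, \ldots, e_{d-1}$ the standard basis of $\Z^d$ and $u$ its sum, we set
\[S(k) := \conv(k_0 e_0 - u, \ldots, k_{d-1} e_{d-1} - u, -u).\]
\end{definition}

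The simplex $S(k)$ has volume $k_0 \cdots k_{d-1}$, and the origin has barycentric coordinates $1/k_i$ in it. Its facet inequalities are
\begin{equation}\label{facets}
z_0 \geq -1, \quad \ldots, \quad z_{d-1} \geq -1, \qquad -\sum_{i<d} \frac{k_d}{k_i}\, z_i \geq -1.
\end{equation}
Hence $S(k)$ is reflexive if every $k_i$ divides $k_d$. In that case it is denoted in \cite{Nil07} by $S_Q$, where
$Q = (k_d/k_0, \ldots, k_d/k_d)$. We keep this notation. Thus $S_{(1,1,1)} = S(3,3,3)$ and $S_{(3,1,1,1)} = S(2,6,6,6)$.
The tuples $Q$ belonging to the Sylvester partition and the enlarged Sylvester partition are called $Q_d$ and $Q'_d$.

\smallskip

The following three theorems are due to Nill \cite{Nil07}. The first is the main one.

\begin{theoremA}
Let $P \subseteq M_\R$ be a $d$-dimensional reflexive simplex.
\begin{enumerate}
\item If $d=2$, then $\vol(P) \leq 9$ and $|P \cap M| \leq 10$. In either bound equality holds iff $P \cong S_{(1,1,1)}$.
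\item If $d=3$, then $\vol(P) \leq 72$ and $|P \cap M| \leq 39$. In either bound equality holds iff $P \cong S_{(3,1,1,1)}$ or $P \cong S_{Q'_3}$.
\item If $d \geq 4$, then $\vol(P) \leq 2t_{d-1}^2$. Equality holds iff $P \cong S_{Q'_d}$.
\end{enumerate}
\end{theoremA}

\begin{theoremB}
An edge of a $d$-dimensional reflexive simplex $P$ contains at most $2t_{d-1}+1$ lattice points.
Some edge contains this many iff $P \cong S_{Q'_d}$.
\end{theoremB}

\begin{theoremC}
Every $d$-dimensional reflexive simplex $P$ satisfies
\[(d+1)^{d+1} \leq \vol(P) \vol(P^*) \leq t_d^2.\]
The lower bound is attained iff the vertices of $P$ add up to $0$. The upper bound is attained iff $P \cong S_{Q_d}$, and then $P \cong P^*$.

If $N$ is generated by the vertices of $P^*$, then $\vol(P^*) \leq t_d$, and equality holds iff $P \cong S_{Q_d} \cong P^*$.
\end{theoremC}

\section{The main theorem, algebro-geometric}

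The $\Q$-factorial Gorenstein toric Fano varieties $X$ of Picard number one are those defined by the normal fans of reflexive simplices $P$
\cite[Thm.~4.1.9]{Bat94}, and $(-K_X)^d = \vol(P)$ \cite[p.~111]{Ful93}. By (\ref{facets}), the simplex $S_Q$ gives the weighted projective space $\P(Q)$.
So Theorem~A has the following consequence, as in \cite{Nil07}.

\begin{theoremAs}
Let $X$ be such a variety of dimension $d$. If $d=2$, then $(-K_X)^2 \leq 9$, with equality exactly for $\P^2$.
If $d \geq 3$, then $(-K_X)^d \leq 2t_{d-1}^2$, with equality exactly for $\P(Q'_d)$ and, when $d=3$, also for $\P(3,1,1,1)$.
\end{theoremAs}

For the translations of Theorems~B and~C we refer to \cite[Sect.~2]{Nil07}.

\section{From reflexive simplices to unit partitions}

The link between reflexive simplices and unit partitions goes back to Batyrev \cite[5.4]{Bat94} and was developed in \cite{Con02} and
\cite[Prop.~4.5]{Nil07}. The part we need can be read off by taking $d$ facet normals as coordinates.

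Let $P = \conv(v_0, \ldots, v_d)$ be a reflexive simplex, and let $\eta_i \in N$ be the vertex of $P^*$ with $\pro{v_j}{\eta_i} = -1$ for all $j \neq i$.
Then
\[k_i := \pro{v_i}{\eta_i} + 1\]
is a positive integer. We number the vertices so that $k_0 \leq \cdots \leq k_d$ and put $k := (k_0, \ldots, k_d)$.
The definition is symmetric in $P$ and $P^*$, so both have the same $k$.

\begin{proposition}\label{geom}
In this situation the following holds.
\begin{enumerate}
\item The tuple $k$ is a unit partition, $\sum_i v_i/k_i = 0$, and $\sum_i \eta_i/k_i = 0$.
\item The linear map $\varphi(z) := (\pro{z}{\eta_0}, \ldots, \pro{z}{\eta_{d-1}})$ carries $P$ bijectively onto $S(k)$,
and $M$ onto a sublattice of $\Z^d$ of finite index $\delta$. Hence
\[\vol(P) = \frac{k_0 \cdots k_{d-1}}{\delta},\]
and $P \cong S(k)$ if $\delta = 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The affine function $z \mapsto (\pro{z}{\eta_i}+1)/k_i$ is $1$ at $v_i$ and $0$ at the other vertices, so it is the $i$-th barycentric coordinate.
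Evaluating at the origin gives the first two claims. The sum of these functions is constant, which gives the third.

2. We have $\varphi(v_i) = k_i e_i - u$ for $i<d$, and $\varphi(v_d) = -u$. As $S(k)$ is $d$-dimensional, $\varphi$ is invertible.
It maps $M$ into $\Z^d$ because $\eta_i \in N$, and it multiplies volumes by $|\det \varphi| = \delta$.
\end{proof}

\begin{example}\label{plane}
Let $d=2$. Then either $k_0 = 3$, or $k_0 = 2$ and $k_1 \in \{3,4\}$. So the unit partitions are $(3,3,3)$, $(2,3,6)$ and $(2,4,4)$.
\end{example}

In low dimensions the volume determines the number of lattice points. This is well known, and we include the argument.

\begin{lemma}\label{points}
We have $|P \cap M| = \vol(P)+1$ if $d=2$, and $|P \cap M| = \vol(P)/2+3$ if $d=3$.
\end{lemma}

\begin{proof}
An interior lattice point $z$ satisfies $\pro{z}{\eta_i} \geq 0$ for all $i$. Since $\sum_i \eta_i/k_i = 0$, all these numbers vanish, so $z=0$.
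Hence the boundary contains $B := |P \cap M| - 1$ lattice points. Triangulate it with all of them as vertices.
Each maximal cell is a segment or triangle without further lattice points, so it is unimodular in its affine hull (for triangles, by Pick's formula).
This hull has lattice distance one from the origin, so the pyramid over the cell with apex $0$ has volume $1$.
Thus $\vol(P)$ is the number of maximal cells. This is $B$ for $d=2$, and $2B-4$ for $d=3$ by Euler's formula.
\end{proof}

\section{The theorems, number-theoretic}

The aim of this section is the next theorem. Its first two statements are the upper bounds of \cite[Thm.~5.1]{Nil07},
and the second is the one behind Theorem~A.

\begin{theorem}\label{number}
Let $k = (k_0, \ldots, k_d)$ be a unit partition.
\begin{enumerate}
\item $k_0 \cdots k_d \leq t_d^2$, with equality iff $k$ is the Sylvester partition.
\item If $d \geq 3$, then $k_0 \cdots k_{d-1} \leq 2t_{d-1}^2$, with equality iff $k$ is the enlarged Sylvester partition or $(2,6,6,6)$.
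\item $k_{d-1} \leq 2t_{d-1}$, with equality iff $k$ is the enlarged Sylvester partition.
\end{enumerate}
\end{theorem}

As in \cite{IK95}, we pass to real numbers. We use the product-sum inequalities in the symmetric form of \cite{Ave12},
and we identify tuples that differ only in their order.

\begin{definition}
A tuple $x = (x_0, \ldots, x_d)$ of positive real numbers with sum $1$ is \emph{admissible} if
\[\prod_{i \in I} x_i \;\leq\; \sum_{i \notin I} x_i \qquad \text{for all } \emptyset \neq I \subsetneq \{0, \ldots, d\}.\]
We put $T(x) := (x_0 \cdots x_d)^{-1/2}$.
\end{definition}

Taking $|I|=1$ shows that all entries of an admissible tuple are at most $1/2$.
The reciprocals of a unit partition are admissible, because $1 - \sum_{i \in I} 1/k_i$ is a positive integer multiple of $\prod_{i \in I} 1/k_i$.

Given an admissible $x$, we order it so that $x_0 \geq \cdots \geq x_d$ and write
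\[a := x_{d-1}, \qquad b := x_d, \qquad s := a+b, \qquad p := x_0 \cdots x_{d-2}.\]
Merging the two smallest entries gives the tuple
\[x' := (x_0, \ldots, x_{d-2}, s).\]
Admissibility of $x$ includes the inequality $p \leq s$. Therefore
\begin{equation}\label{Tprime}
\frac{1}{ps} = T(x')^2 \qquad\text{and}\qquad \frac{1}{s} \leq T(x').
\end{equation}
Note that $s$ need not be the smallest entry of $x'$. Nevertheless:

\begin{lemma}\label{merge}
If $d \geq 3$ and $x$ is admissible, then $x'$ is admissible.
\end{lemma}

\begin{proof}
Split the entries of $x'$ into two nonempty groups, the factors and the summands.
If $s$ is a summand, the required inequality is one of those for $x$.
If $s$ is the only factor, it holds because $s \leq 2/(d+1) \leq 1/2$.
If $s$ is one of several factors, the product is at most $s/2 \leq a$, while every summand is at least $a$.
\end{proof}

This yields a direct proof of the bound of Izhboldin and Kurliandchik (\cite{IK95}, see \cite[Lemma~5.3]{Nil07}).
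Let $\sigma_d := (1/y_0, \ldots, 1/y_{d-1}, 1/t_d)$, so that $T(\sigma_d) = t_d$.

\begin{lemma}\label{product}
If $d \geq 2$ and $x = (x_0, \ldots, x_d)$ is admissible, then $T(x) \leq t_d$, with equality only for $x = \sigma_d$.
\end{lemma}

\begin{proof}
We have $pa \leq b$ by admissibility, and $pb < b \leq a$. Hence
\[(1+p)^2 ab - ps^2 = (b-pa)(a-pb) \geq 0.\]
Since $T(x) = (pab)^{-1/2}$, this says
\begin{equation}\label{step}
T(x) \leq \frac{1+p}{ps}, \quad \text{with equality iff } b = pa.
\end{equation}

We use induction on $d$. For $d=2$ we have $1/3 \leq p \leq 1/2$ and $s = 1-p$, so
\[6ps - (1+p) = (1-2p)(3p-1) \geq 0.\]
Thus $T(x) \leq 6 = t_2$. Equality requires $b = pa$ and $p \in \{1/3, 1/2\}$.
As $p = 1/3$ would force $a=b$, we get $p = 1/2$ and $x = (1/2,1/3,1/6) = \sigma_2$.

For $d \geq 3$, Lemma~\ref{merge} and the induction hypothesis give $T(x') \leq t_{d-1}$. By (\ref{step}) and (\ref{Tprime}),
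\[T(x) \;\leq\; \frac{1}{ps} + \frac{1}{s} \;\leq\; T(x')^2 + T(x') \;\leq\; t_{d-1}^2 + t_{d-1} \;=\; t_d.\]
Equality requires $x' = \sigma_{d-1}$, $p = s = 1/t_{d-1}$ and $b = pa$.
Then $x$ arises from $\sigma_{d-1}$ by splitting the entry $1/t_{d-1}$ into $a = s/(1+p) = 1/y_{d-1}$ and $b = pa = 1/t_d$. So $x = \sigma_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{number}]
The listed partitions attain the bounds, since $t_n = y_0 \cdots y_{n-1}$ and $2 \cdot 6 \cdot 6 = 2t_2^2$.
Now let $k$ be arbitrary and put $x_i := 1/k_i$.

1. This is Lemma~\ref{product}.

2. We have $a \geq s/2$, and $x'$ is admissible by Lemma~\ref{merge}. Lemma~\ref{product} gives
\begin{equation}\label{main}
k_0 \cdots k_{d-1} \;=\; \frac{1}{pa} \;\leq\; \frac{2}{ps} \;=\; 2\,T(x')^2 \;\leq\; 2t_{d-1}^2.
\end{equation}
Equality requires $a = b = s/2$ and $x' = \sigma_{d-1}$. If $s = 1/t_{d-1}$, then $k$ is the enlarged Sylvester partition.
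Otherwise $s = 1/y_i$ for some $i \leq d-2$, and $1/t_{d-1}$ is one of $x_0, \ldots, x_{d-2}$.
Then $1/t_{d-1} \geq a = 1/(2y_i)$, that is, $t_{d-1}/y_i \leq 2$.
But $t_{d-1}/y_i$ is a product of $d-2 \geq 1$ Sylvester numbers, so it consists of the single factor $y_0$.
Hence $d=3$, $i=1$ and $k = (2,6,6,6)$.

3. For $d=2$ see Example~\ref{plane}. For $d \geq 3$ we get in the same way, using (\ref{Tprime}),
\[k_{d-1} = 1/a \leq 2/s \leq 2\,T(x') \leq 2t_{d-1}.\]
Equality requires $a=b$, $s = 1/t_{d-1}$ and $x' = \sigma_{d-1}$, so $k$ is the enlarged Sylvester partition.
\end{proof}

\begin{remark}
The estimate $1/(pa) \leq 2t_{d-1}^2$ in (\ref{main}) holds for every admissible $x$ with $d \geq 3$.
Suppose a lattice simplex has exactly one interior lattice point, with barycentric coordinates $x_0 \geq \cdots \geq x_d$.
Then $x$ is admissible \cite[Thm.~1.1]{Ave12}, and the volume is at most $1/(x_0 \cdots x_{d-1})$ \cite[Lemma~5]{Pik01}.
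So the argument also recovers the bound $2t_{d-1}^2$ of \cite{AKN15} for these simplices.
Uniqueness of the maximizer in this larger class needs a further argument, given there.
\end{remark}

\section{Proofs of Theorems A,B,C}

We keep the notation $v_i$, $\eta_i$, $k$, $\varphi$, $\delta$ of Section~3.

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{geom} we have $\vol(P) \leq k_0 \cdots k_{d-1}$, and equality implies $P \cong S(k)$.
For $d=2$ the product is at most $9$, with equality only for $k = (3,3,3)$, by Example~\ref{plane}.
For $d \geq 3$ it is at most $2t_{d-1}^2$, with equality only for the enlarged Sylvester partition and $(2,6,6,6)$, by Theorem~\ref{number}(2).
Conversely, for each of these partitions $S(k)$ is reflexive and has volume $k_0 \cdots k_{d-1}$.
The claims about lattice points now follow from Lemma~\ref{points}.
\end{proof}

For the remaining cases of equality we use, as in \cite{Nil07}, that the Sylvester numbers are coprime.
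The lattice $\varphi(M)$ always contains $u = \varphi(-v_d)$ and $k_i e_i = \varphi(v_i - v_d)$ for $i<d$.
If $m_0, \ldots, m_{d-1}$ are pairwise coprime positive integers, then $u$ generates $\prod_i \Z/m_i\Z$ by the Chinese remainder theorem.
For such $m_i$ we therefore have
\begin{equation}\label{crt}
m_0 e_0, \ldots, m_{d-1} e_{d-1} \in \varphi(M) \quad\Longrightarrow\quad \delta = 1 \quad\Longrightarrow\quad P \cong S(k).
\end{equation}

\begin{proof}[Proof of Theorem B]
Let the edge from $v_i$ to $v_j$, where $i<j$, contain $c+1$ lattice points. Then $w := (v_i - v_j)/c$ lies in $M$,
so $\pro{w}{\eta_i} = k_i/c$ is an integer. By Theorem~\ref{number}(3),
\[c \leq k_i \leq k_{d-1} \leq 2t_{d-1}.\]
If $c = 2t_{d-1}$, then $k$ is the enlarged Sylvester partition, $(i,j) = (d-1,d)$, and $\varphi(w) = e_{d-1}$.
Applying (\ref{crt}) to $y_0, \ldots, y_{d-2}, 1$ gives $P \cong S_{Q'_d}$.
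Conversely, the edge of $S_{Q'_d}$ from $-u$ to $2t_{d-1}e_{d-1} - u$ attains the bound.
\end{proof}

\begin{proof}[Proof of Theorem C]
The origin has barycentric coordinates $1/k_i$ in both $P$ and $P^*$. Hence
\begin{equation}\label{minors}
|\det(v_j : j \neq i)| = \frac{\vol(P)}{k_i}, \qquad |\det(\eta_j : j \neq i)| = \frac{\vol(P^*)}{k_i}.
\end{equation}
In particular $\delta = \vol(P^*)/k_d$, and Proposition~\ref{geom}(2) becomes
\[\vol(P)\vol(P^*) = k_0 \cdots k_d.\]
The lower bound is the inequality of arithmetic and geometric means for the numbers $1/k_i$.
It is attained iff they are all equal, that is, iff $\sum_i v_i = 0$.
The upper bound is Theorem~\ref{number}(1). It is attained iff $k$ is the Sylvester partition, as it is for $S_{Q_d}$.
In that case (\ref{crt}), applied with $y_0, \ldots, y_{d-1}$ to both $P$ and $P^*$, gives $P \cong S_{Q_d} \cong P^*$.

By (\ref{minors}), $L := \lcm(k_0, \ldots, k_d)$ divides $\vol(P)$ and $\vol(P^*)$.
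If the $\eta_i$ generate $N$, the determinants $\vol(P^*)/k_i$ have greatest common divisor $1$.
They are all multiples of $\vol(P^*)/L$, so $\vol(P^*) = L \leq \vol(P)$. Thus
\[\vol(P^*)^2 \leq \vol(P)\vol(P^*) \leq t_d^2.\]
If $\vol(P^*) = t_d$, the first part gives $P \cong S_{Q_d} \cong P^*$. Conversely, $\vol(S_{Q_d}) = y_0 \cdots y_{d-1} = t_d$.
\end{proof}

\end{document}
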